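\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbvar}{\mathbb{V}\mathrm{ar}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\ev}[1]{[\![ #1 ]\!]}
\renewcommand{\theta}{\vartheta}

\title[Singularity of the critical 2D SHF: a short proof]{A short proof of the singularity\\ of the critical 2D Stochastic Heat Flow}
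\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna, Sun and Zygouras showed that the Critical 2D Stochastic Heat Flow (SHF) at a fixed time is a.s.\ singular with respect to the Lebesgue measure. We give a short and elementary proof of their theorem, which uses nothing about the SHF except its construction from directed polymers. We show that the half moment of the partition function drops by a fixed factor whenever the disorder in one more suitable time window is taken into account. This follows from a total variation bound for the simple random walk and from crude bounds on the second and third moments in a single window, all of which are proved here.
\end{abstract}

\maketitle

\section{Introduction}

The Critical 2D Stochastic Heat Flow (SHF) of \cite{CSZ23} is a measure-valued process $\sZ_t^\theta(\dd x)$, indexed by a disorder parameter $\theta\in\R$. It gives a meaning to the equation
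\[
	\partial_t u=\tfrac12\Delta u+\beta\,u\,\xi\,,\qquad t>0,\ x\in\R^2,
\]
with $\xi$ a space-time white noise. When started from the Lebesgue measure, the SHF has the Lebesgue measure as its mean at all times. Nevertheless, the main theorem of \cite{CSZ25} states that it is a.s.\ singular at each fixed $t>0$. The aim of this note is to give a simple proof of that theorem.

We work with polymer partition functions in which the disorder is kept only in some time windows, and we use three facts.
\begin{itemize}
\item Removing disorder can only increase the half moment $\bbE[\sqrt{\,\cdot\,}\,]$, by Jensen's inequality.
\item Two windows separated by a long gap factorise up to a small error in $L^1$, because the walk forgets its position during the gap (Lemma~\ref{th:dec}).
\item There are windows arbitrarily close to time zero whose partition function has variance bounded below and third moment bounded above (Theorem~\ref{th:mom}). Its half moment is then at most $1-c$, for an absolute constant $c>0$.
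\end{itemize}
Together they show that the limit of the half moment on vanishing balls is at most $1-c$ times itself, so that it is zero.

We recall the construction of the SHF in Section~\ref{S:constr}. The results are stated in Sections~\ref{S:SHF}--\ref{S:mom} and compared with earlier work in Section~\ref{S:rel}.

\subsection{Construction of the Critical 2D SHF}\label{S:constr}

Let $S=(S_n)_{n\ge0}$ be the simple symmetric random walk on $\Z^2$, with law $\P$ and expectation $\E$, started at the origin unless stated otherwise. We set
\[
	q_n(z):=\P(S_n=z)\,,\qquad u_n:=q_{2n}(0)\,,\qquad R_N:=\sum_{n=1}^N u_n\,.
\]
Note that $u_n$ is the probability that two independent walks with the same starting point meet at time $n$. Let $(\omega(n,z))_{n\in\N,z\in\Z^2}$ be i.i.d.\ variables, with expectation $\bbE$, having mean zero, variance one and $\lambda(\beta):=\log\bbE[\rme^{\beta\omega}]<\infty$ for small $\beta>0$. The directed polymer partition function is
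\[
	Z_L^\beta(z):=\E\Big[\prod_{1\le n\le L}\rme^{\beta\omega(n,S_n)-\lambda(\beta)}\,\Big|\,S_0=z\Big]\,.
\]
We write $\ev{x}$ for a point of $\Z^2_\even:=\{z\in\Z^2\colon z_1+z_2\in2\Z\}$ nearest to $x\in\R^2$.

The following result defines $\sZ_t^\theta$ and is our only input on the SHF. It is the one-time marginal form of \cite[Theorem~1.1]{CSZ23}, normalised as in \cite[Section~1.3]{CSZ25}.

\begin{theorem}[Construction of the SHF \cite{CSZ23}]\label{th:constr}
Fix $t>0$ and $\theta\in\R$, and let $\beta_N>0$ satisfy
\begin{equation}\label{eq:window}
	\rme^{\lambda(2\beta_N)-2\lambda(\beta_N)}-1=\frac1{R_N}\Big(1+\frac{\theta+o(1)}{\log N}\Big)\,.
\end{equation}
As $N\to\infty$, the random measures $Z_{tN}^{\beta_N}(\ev{\sqrt N x})\,\dd x$ converge in distribution, for the vague topology, to a locally finite random measure $\sZ_t^\theta(\dd x)$ on $\R^2$. The law of the limit does not depend on the law of $\omega$.
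\end{theorem}

\subsection{Singularity of the Critical 2D SHF}\label{S:SHF}

For the open ball $B(x,\delta)$ with centre $x$ and radius $\delta$, we denote the average of the SHF by
\[
	\sZ_t^\theta(\cU_{B(x,\delta)}):=\frac{\sZ_t^\theta(B(x,\delta))}{\pi\delta^2}\,.
\]
The theorem that we reprove is \cite[Theorem~1.1]{CSZ25}.

\begin{theorem}[Singularity of the SHF]\label{th:main}
For every $t>0$ and $\theta\in\R$, almost surely,
\begin{equation}\label{eq:main}
	\lim_{\delta\downarrow0}\,\sZ_t^\theta(\cU_{B(x,\delta)})=0\qquad\text{for Lebesgue a.e.\ }x\in\R^2,
\end{equation}
and $\sZ_t^\theta(\dd x)$ is singular with respect to the Lebesgue measure.
\end{theorem}

The proof is in Section~\ref{sec:SHF}, where we deduce it from the estimate stated next.

\subsection{A result for directed polymers}\label{S:DP}

By Theorem~\ref{th:constr} we may choose the disorder law. \emph{From now on, $\omega(n,z)=\pm1$ with probability $\frac12$ each.} Then $\rme^{\beta\omega-\lambda(\beta)}=1+\sigma\omega$ with $\sigma:=\tanh\beta\in(0,1)$, and the left side of \eqref{eq:window} is $\sigma_N^2$. Since $R_N\sim\frac1\pi\log N$, we can satisfy \eqref{eq:window} by defining $\sigma_N$, for large $N$, through
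\begin{equation}\label{eq:sigma}
	\sigma_N^{-2}=R_N-\frac\theta\pi\,.
\end{equation}

For $m\in\{0,1,\ldots\}$, $y\in\Z^2$ and a bounded set of times $I\subset(m,\infty)$, the partition function \emph{with disorder only in $I$} is
\begin{equation}\label{eq:W}
	W_I(m,y):=\E\Big[\prod_{n\in I\cap\N}\big(1+\sigma\,\omega(n,S_n)\big)\,\Big|\,S_m=y\Big]\,,\qquad W_I:=W_I(0,0)\,.
\end{equation}
In particular $Z_L^\beta(z)=W_{(0,L]}(0,z)$. Whenever $N$ is present, it is understood that $\sigma=\sigma_N$.

\begin{theorem}[Contraction of the half moment]\label{th:DP}
Fix $t>0$ and $\theta\in\R$, and set
\[
	H(s):=\limsup_{N\to\infty}\,\bbE\Big[\sqrt{W_{(sN,tN]}}\,\Big]\in[0,1]\qquad\text{for }0<s<t\,.
\]
There is an absolute constant $c\in(0,1)$ such that, for all sufficiently small $s$,
\begin{equation}\label{eq:rec}
	H(s^4)\le(1-c)\,H(s)+2s^{1/4}\,.
\end{equation}
Consequently $\lim_{s\downarrow0}H(s)=0$.
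\end{theorem}

This is proved in Section~\ref{sec:DP}. The factor $1-c$ comes from the window $(s^4N,s^2N]$, and the error term comes from the gap $(s^2N,sN]$.

\subsection{Moment bounds}\label{S:mom}

The estimates on a single window are non-asymptotic. They are proved in Section~\ref{sec:mom}.

\begin{theorem}[Moments in one window]\label{th:mom}
Let $\sigma\in(0,1)$ and $K,L\in\N$ satisfy $2K\le L$ and $\sigma^{-2}-R_L\ge24$. Define
\begin{equation}\label{eq:v}
	v:=\frac1{\sigma^{-2}-R_L}=\sum_{k\ge0}\sigma^{2(k+1)}R_L^k\,.
\end{equation}
Then
\begin{align}
	\bbvar\big[W_{(K,L]}\big]&\ge(v-v^2)\,\big(R_{\lfloor L/2\rfloor}-R_K\big)\,,\label{eq:var}\\
	\bbE\big[W_{(K,L]}^3\big]&\le1+(L/K)^{12v}\,.\label{eq:third}
\end{align}
\end{theorem}

The number $v$ is the effective disorder strength on the time scale $L$. When $v$ is small, both bounds are governed by the product $v\log(L/K)$. For the window $(s^4N,s^2N]$ with $s$ small, this product is close to $\pi$.

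\subsection{Related results}\label{S:rel}

The original proof \cite{CSZ25} first shows that ball averages are asymptotically log-normal when $\theta\to-\infty$ and $\delta\downarrow0$ together, and then returns to a fixed $\theta$ through the FKG inequality. It needs sharp variance asymptotics, control of the polymer endpoint, hypercontractive bounds obtained from operator estimates, and a martingale central limit theorem.

Theorem~\ref{th:main} also follows from several later and finer results. Gu and Tsai \cite{GT26} prove a central limit theorem for the logarithm of small-scale averages, by expanding their ratio to a product of independent factors. Using that decomposition, Huang \cite{H26} and Liu and Xie \cite{LX26} find the decay of the fractional moments. In particular, the half moment of $\sZ_t^\theta(\cU_{B(x,\delta)})$ has order $(\log\frac1\delta)^{-1/8}$ \cite{LX26}. The size of the support is studied in \cite{GN26}.

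The closest work to ours, and the most direct earlier route to Theorem~\ref{th:main} that we know, is by Berger, Turchi and Zygouras \cite{BTZ26}. They show that the half moment is small by a change of measure argument inspired by \cite{BCT25}. They then improve the rate by coarse-graining along doubly exponential scales, for which the half moment on each scale must be below a small threshold. We use the same functional and the same kind of scales. The gap between windows lets us work with \emph{any} bound below $1$, and such a bound follows from the Cauchy--Schwarz inequality. Thus no change of measure, coarse-graining or central limit theorem appears, and no moment estimate is imported. In exchange we prove less than these papers: we obtain neither log-normality nor the exponent $\frac18$.

Several ingredients are borrowed. The reduction of singularity to fractional moments is from \cite{CSZ25}, and the use of half moments of products goes back to Kakutani \cite{K48}. Disorder is removed from time strips in \cite{DG22,CSZ25}, and partition functions are compared with independent products in \cite{CD24,GT26}. The bound \eqref{eq:var} is a version of the renewal argument in \cite[Appendix~A]{CSZ25}. For \eqref{eq:third} we group collisions into runs as in \cite{CSZ19} (see also \cite{CZ23}). We then sum over the gaps between runs with a power weight, as in the classical proof of Hilbert's inequality \cite[Chapter~IX]{HLP52}. Our choice of a small power parallels the choice of H\"older exponents in \cite{LZ23,CSZ25}.

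\section{Basic tools}

\subsection{Random walk}

The sum and the difference of the two coordinates of $S$ are independent one-dimensional simple random walks. Their kernel $p_n$ satisfies $\max_kp_n(k)\le n^{-1/2}$ and $p_{2n}(0)\sim(\pi n)^{-1/2}$. Hence
\begin{equation}\label{eq:sup}
	\max_zq_n(z)\le\frac1n\,,\qquad u_n\le\frac1{2n}\,,\qquad u_n\sim\frac1{\pi n}\,,
\end{equation}
and the last relation gives
\begin{equation}\label{eq:R}
	\lim_{N\to\infty}\big(R_{\lfloor bN\rfloor}-R_{\lfloor aN\rfloor}\big)=\frac1\pi\log\frac ba\qquad\text{for }0<a<b\,.
\end{equation}
We also have
\begin{equation}\label{eq:TV}
	\sum_{z\in\Z^2}|q_n(z-y)-q_n(z-y')|\le\frac{2|y-y'|}{\sqrt n}\qquad\text{if }y-y'\in\Z^2_\even\,.
\end{equation}
Indeed, if $y-y'=(\pm1,\pm1)$, the sum equals $\sum_k|p_n(k+2)-p_n(k)|=2\max_kp_n(k)$ by unimodality. In general, $y-y'$ is a sum of at most $|y-y'|$ vectors of this form.

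\subsection{Partition functions}

The variable $W_I(m,y)$ is positive, has mean one, and its law does not depend on $y$. It is measurable with respect to the $\sigma$-algebra $\cF_I$ generated by the disorder at times in $I$, and
\begin{equation}\label{eq:cond}
	\bbE\big[W_{I'}(m,y)\,\big|\,\cF_I\big]=W_I(m,y)\qquad\text{for }I\subset I'\,.
\end{equation}

\begin{lemma}[Decoupling]\label{th:dec}
Let $0\le m<n$ be integers, let $I\subset(0,m]$, and let $J\subset(n,\infty)$ be bounded. Then
\begin{align}
	\bbE\big|W_J(m,y)-W_J(m,y')\big|&\le\frac{2|y-y'|}{\sqrt{n-m}}\qquad\text{if }y-y'\in\Z^2_\even\,,\label{eq:shift}\\
	\bbE\big|W_{I\cup J}-W_I\,W_J\big|&\le\sqrt{\frac{8m}{n-m}}\,.\label{eq:dec}
\end{align}
\end{lemma}

\begin{proof}
By the Markov property, $W_J(m,y)=\sum_zq_{n-m}(z-y)\,W_J(n,z)$. Each $W_J(n,z)$ is positive with mean one, so \eqref{eq:shift} follows from \eqref{eq:TV}.

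Let $W_I[y]$ be the contribution to $W_I$ of the paths with $S_m=y$. It is non-negative, has mean $q_m(y)$ and is independent of $\cF_J$. The Markov property at time $m$ gives
\[
	W_{I\cup J}-W_I\,W_J=\sum_{y,y'}W_I[y]\,q_m(y')\,\big(W_J(m,y)-W_J(m,y')\big)\,,
\]
where only terms with $y-y'\in\Z^2_\even$ contribute. By \eqref{eq:shift}, the $L^1$ norm of this sum is at most $2\,\E|S_m-S_m'|/\sqrt{n-m}$, with $S'$ an independent copy of $S$. Since $\E|S_m-S'_m|^2=2m$, we obtain \eqref{eq:dec}.
\end{proof}

\subsection{Half moments}

For integrable $X,Y\ge0$ and any $\sigma$-algebra $\cF$, Jensen's inequality and $\sqrt X\le\sqrt Y+\sqrt{|X-Y|}$ give
\begin{equation}\label{eq:half}
	\bbE\big[\sqrt X\,\big]\le\bbE\Big[\sqrt{\bbE[X\,|\,\cF]}\,\Big]\,,\qquad
	\bbE\big[\sqrt X\,\big]\le\bbE\big[\sqrt Y\,\big]+\sqrt{\bbE|X-Y|}\,.
\end{equation}

\begin{lemma}[Half moment from two moments]\label{th:CS}
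If $W\ge0$, $\bbE[W]=1$ and $\bbE[W^3]<\infty$, then
\[
	\bbE\big[\sqrt W\,\big]\le1-\frac{\bbvar[W]^2}{4\,\bbE[W^3]}\,.
\]
\end{lemma}

\begin{proof}
Write $(W-1)^2=(\sqrt W-1)\cdot(\sqrt W+1)(W-1)$. By the Cauchy--Schwarz inequality and $(\sqrt W+1)^2\le2(W+1)$,
\[
	\bbvar[W]^2\le\bbE\big[(\sqrt W-1)^2\big]\cdot2\,\bbE\big[(W+1)(W-1)^2\big]
	=4\,\big(1-\bbE[\sqrt W\,]\big)\,\big(\bbE[W^3]-\bbE[W^2]\big)\,.\qedhere
\]
\end{proof}

\section{Proof for the SHF}\label{sec:SHF}

In this section we deduce Theorem~\ref{th:main} from Theorem~\ref{th:DP}. We use the Lebesgue differentiation theorem \cite[Theorems~3.22 and~7.8]{F99}: if $\nu$ is a locally finite Borel measure on $\R^2$, then for Lebesgue a.e.\ $x$ the ratio $\nu(B(x,\delta))/(\pi\delta^2)$ converges as $\delta\downarrow0$ to the density of the absolutely continuous part of $\nu$. We also note that $(\nu,x)\mapsto\nu(B(x,\delta))$ is lower semicontinuous for the vague topology, hence measurable, because the ball is open.

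\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $x\in\R^2$ and $0<\delta<t$. Set $J:=(\delta N,tN]$ and
\[
	X_N:=\frac1{\pi\delta^2}\int_{B(x,\delta)}Z_{tN}^{\beta_N}\big(\ev{\sqrt Ny}\big)\,\dd y\,.
\]
By \eqref{eq:cond}, $\bbE[X_N\,|\,\cF_J]$ is the average of $W_J(0,\ev{\sqrt Ny})$ over $y\in B(x,\delta)$. The points $\ev{\sqrt Ny}$ lie within distance $\delta\sqrt N+2$ of $z_N:=\ev{\sqrt Nx}$. Hence \eqref{eq:shift}, with $m=0$ and $n=\lfloor\delta N\rfloor$, yields
\[
	\bbE\big|\bbE[X_N\,|\,\cF_J]-W_J(0,z_N)\big|\le\frac{2(\delta\sqrt N+2)}{\sqrt{\lfloor\delta N\rfloor}}\ \xrightarrow[N\to\infty]{}\ 2\sqrt\delta\,.
\]
Recall that $W_J(0,z_N)$ has the law of $W_J$. Applying Theorem~\ref{th:constr} with the portmanteau theorem, and then both inequalities in \eqref{eq:half}, we get
\begin{equation}\label{eq:ball}
	\bbE\Big[\sqrt{\sZ_t^\theta(\cU_{B(x,\delta)})}\,\Big]\le\liminf_{N\to\infty}\bbE\big[\sqrt{X_N}\,\big]\le H(\delta)+\sqrt2\,\delta^{1/4}\,.
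\end{equation}
The right side vanishes as $\delta\downarrow0$, by Theorem~\ref{th:DP}.

Now let $f(x):=\liminf_{k\to\infty}\sZ_t^\theta(\cU_{B(x,1/k)})$. By \eqref{eq:ball} and Fatou's lemma, $\bbE[\sqrt{f(x)}\,]=0$ for every $x$. By Fubini's theorem, almost surely $f=0$ Lebesgue a.e. The differentiation theorem shows that, for a.e.\ $x$, the limit in \eqref{eq:main} exists and equals both $f(x)$ and the density of the absolutely continuous part of $\sZ_t^\theta$. This proves both assertions.
\end{proof}

\section{Proof of Theorem~\ref{th:DP}}\label{sec:DP}

For $0<s<\min\{t,\frac12\}$ we consider the two windows
\[
	I:=(s^4N,s^2N]\,,\qquad J:=(sN,tN]\,.
\]

\subsection{Step 1: the early window}

We claim that, with $c:=\frac15(1+\rme^{12\pi})^{-1}$,
\begin{equation}\label{eq:one}
	\limsup_{N\to\infty}\,\bbE\big[\sqrt{W_I}\,\big]\le1-c\qquad\text{for all sufficiently small }s\,.
\end{equation}
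We have $W_I=W_{(K,L]}$ with $K:=\lfloor s^4N\rfloor$ and $L:=\lfloor s^2N\rfloor$. Put $\kappa:=\log(1/s^2)$. By \eqref{eq:sigma} and \eqref{eq:R}, as $N\to\infty$,
\[
	\sigma_N^{-2}-R_L\to\frac{\kappa-\theta}\pi\,,\qquad R_{\lfloor L/2\rfloor}-R_K\to\frac{\kappa-\log2}\pi\,,\qquad\log\frac LK\to\kappa\,.
\]
So, if $s$ is small, Theorem~\ref{th:mom} applies for all large $N$ and gives
\[
	\liminf_{N\to\infty}\bbvar[W_I]\ge\Big(1-\frac\pi{\kappa-\theta}\Big)\frac{\kappa-\log2}{\kappa-\theta}\,,\qquad
	\limsup_{N\to\infty}\bbE[W_I^3]\le1+\exp\Big(\frac{12\pi\kappa}{\kappa-\theta}\Big)\,.
\]
As $s\downarrow0$, the right sides converge to $1$ and to $1+\rme^{12\pi}$. Lemma~\ref{th:CS} then yields \eqref{eq:one}.

\subsection{Step 2: the contraction}

The set $I\cup J$ is contained in $(s^4N,tN]$, and $W_I$ and $W_J$ are independent. By \eqref{eq:cond} and \eqref{eq:half},
\[
	\bbE\Big[\sqrt{W_{(s^4N,tN]}}\,\Big]\le\bbE\big[\sqrt{W_{I\cup J}}\,\big]
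	\le\bbE\big[\sqrt{W_I}\,\big]\,\bbE\big[\sqrt{W_J}\,\big]+\sqrt{\bbE|W_{I\cup J}-W_IW_J|}\,.
\]
We bound the last term by \eqref{eq:dec} with $m=\lfloor s^2N\rfloor$ and $n=\lfloor sN\rfloor$, for which $\frac{8m}{n-m}\to\frac{8s}{1-s}\le16s$. Letting $N\to\infty$ and using \eqref{eq:one}, we obtain \eqref{eq:rec}.

Finally, let $H_0:=\limsup_{s\downarrow0}H(s)\in[0,1]$. Then \eqref{eq:rec} gives $H_0\le(1-c)H_0$, so $H_0=0$.\qed

\begin{remark}[Rate of decay]
Fix a small $s_0$ and iterate \eqref{eq:rec} along $s_k:=s_0^{4^k}$. Since $\sum_k(1-c)^{-k}s_k^{1/4}<\infty$, we get $H(s_k)=O((1-c)^k)$. Moreover $H$ is non-decreasing, by \eqref{eq:cond} and \eqref{eq:half}. Hence the left side of \eqref{eq:ball} is $O((\log\frac1\delta)^{-\gamma})$ with $\gamma:=\log_4\frac1{1-c}>0$. For fixed $t$ and $\theta$, this recovers the form of the half moment bound in \cite[Theorem~1.1]{BTZ26}.
\end{remark}

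\section{Proof of the moment bounds}\label{sec:mom}

It remains to prove Theorem~\ref{th:mom}. We write $W:=W_{(K,L]}$, and we let $S^1,S^2,S^3$ be independent walks started at the origin. A product of an odd number of disorder variables has mean zero, by symmetry. Therefore, for $h=2$ and $h=3$,
\begin{equation}\label{eq:replica}
	\bbE[W^h]=\E\bigg[\prod_{n=K+1}^L\Big(1+\sigma^2\sum_{1\le i<j\le h}\ind_{\{S_n^i=S_n^j\}}\Big)\bigg]\,.
\end{equation}

\subsection{The variance}

We expand \eqref{eq:replica} for $h=2$. Calling $n$ the first chosen time and $\ell_1,\ldots,\ell_k\ge1$ the subsequent increments, we obtain
\[
	\bbvar[W]=\sum_{n=K+1}^Lu_n\sum_{k\ge0}\sigma^{2(k+1)}\sum_{\ell_1+\cdots+\ell_k\le L-n}u_{\ell_1}\cdots u_{\ell_k}\,.
\]
We keep only the terms with $n\le L/2$. For these, and for any $\ell_1,\ldots,\ell_k\in\{1,\ldots,L\}$,
\[
	\ind_{\{\ell_1+\cdots+\ell_k\le L-n\}}\ge1-\tfrac2L(\ell_1+\cdots+\ell_k)\,.
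\]
Since $\frac2L\sum_{\ell=1}^L\ell\,u_\ell\le1$ by \eqref{eq:sup}, the innermost sum is at least $R_L^k-kR_L^{k-1}$. Now \eqref{eq:var} follows from
\[
	\sum_{k\ge0}\sigma^{2(k+1)}\big(R_L^k-kR_L^{k-1}\big)=v-v^2\,.
\]

\subsection{The third moment}

Expanding \eqref{eq:replica} for $h=3$, we get
\begin{equation}\label{eq:exp}
	\bbE[W^3]=1+\sum_{k\ge1}\sigma^{2k}\sum_{K<n_1<\cdots<n_k\le L}\ \sum_{e_1,\ldots,e_k}\P(C_1\cap\cdots\cap C_k)\,.
\end{equation}
Here each $e_i$ is one of the three pairs of walks, and $C_i$ is the event that the pair $e_i$ meets at time $n_i$.

We cut the sequence $e_1,\ldots,e_k$ into maximal \emph{runs} of equal pairs. Say that there are $r$ runs, and that the $j$-th run has first time $a_j$ and last time $b_j$. We set $b_0:=K$ and define the \emph{gaps}
\[
	g_0:=K\,,\qquad g_j:=a_j-b_{j-1}\in\{1,\ldots,L\}\quad\text{for }j=1,\ldots,r\,.
\]
Let us bound the factor by which the probability in \eqref{eq:exp} is multiplied when $C_i$ is added to $C_1\cap\cdots\cap C_{i-1}$.
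\begin{itemize}
\item If $e_i=e_{i-1}$, the factor is $u_{n_i-n_{i-1}}$, by the Markov property.
\item If $i=1$, the factor is $u_{a_1}\le1/a_1=1/(g_0+g_1)$.
\item If $n_i=a_j$ with $j\ge2$, then $e_i$ contains the walk that is absent from run $j-1$. The events $C_1,\ldots,C_{i-1}$ do not involve this walk after time $b_{j-2}$. Condition on its path up to time $b_{j-2}$ and on the entire paths of the other two walks. Then $C_i$ prescribes its increment between the times $b_{j-2}$ and $a_j$. By \eqref{eq:sup}, the factor is at most $1/(a_j-b_{j-2})\le1/(g_{j-1}+g_j)$.
\end{itemize}

A term of \eqref{eq:exp} is determined by $r$, the pairs attached to the runs (at most $3^r$ choices), the gaps $g_1,\ldots,g_r$, and the time increments inside each run. If we let these increments range freely over $\{1,\ldots,L\}$, the factors $\sigma^2$ and $u_{n_i-n_{i-1}}$ of each run sum to $v$, see \eqref{eq:v}. Thus
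\begin{equation}\label{eq:gaps}
	\bbE[W^3]\le1+\sum_{r\ge1}(3v)^r\sum_{g_1,\ldots,g_r=1}^L\ \prod_{j=1}^r\frac1{g_{j-1}+g_j}\,.
\end{equation}

Set $\eta:=12v\in(0,\frac12]$. For every $g\ge1$,
\[
	\sum_{\ell\ge1}\frac{\ell^{-\eta}}{g+\ell}\le\int_0^\infty\frac{y^{-\eta}}{\max\{g,y\}}\,\dd y
	=\Big(\frac1{1-\eta}+\frac1\eta\Big)\,g^{-\eta}\le\frac2\eta\,g^{-\eta}\,.
\]
We insert the factor $(L/g_r)^\eta\ge1$ in \eqref{eq:gaps} and use this inequality to sum over $g_r,g_{r-1},\ldots,g_1$ in turn. Since $g_0=K$ and $6v/\eta=\frac12$, we arrive at
\[
	\bbE[W^3]\le1+\Big(\frac LK\Big)^\eta\,\sum_{r\ge1}\Big(\frac{6v}\eta\Big)^r=1+\Big(\frac LK\Big)^{12v}\,.
\]
This is \eqref{eq:third}, and Theorem~\ref{th:mom} is proved.\qed

\end{document}
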